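# Evolving momentum-projected densities with Neumann states through many bounces: a sharp error bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biswas proposed that an initially isotropic classical density in a billiard, projected on to configuration space, can be evolved with the quantum Neumann states by giving the $n$th state the factor $J_0(\sqrt{E_n}\,t)$. For curved walls the proposal has rested on heuristic arguments and plots. We prove an error bound that holds for every square integrable density, in every dimension, and through arbitrarily many bounces. It covers smooth tables such as the stadium, curved channels, and tables whose curved walls meet at reflection angles. The error is at most $C(\eta t+\kappa t^2/w)$, where $\eta$ measures the deformation from a flat model, $\kappa$ is the wall curvature and $w$ is the spacing of the walls. The bound is attained both at short times and after many bounces. For small deformations of a rectangle the error stays small at all times in a running mean square.

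## I. Introduction

A classical ensemble is described by a phase space density, which the Perron–Frobenius operator transports along the flow. Suppose the particles move with unit speed in a billiard $\Omega\subset\mathbb R^d$, $d\ge2$, and start with no preferred direction. If only positions are recorded, an initial density $f$ becomes

$$
(\mathcal L_P^tf)(y)=\int f\big(\gamma_t(y,\xi)\big)\,d\xi . \tag{1}
$$

Here $\gamma_t(y,\xi)$ is the trajectory leaving $y$ in the direction $\xi$, and $d\xi$ is the normalized measure on the unit sphere.

Biswas [1,2] proposed to compute (1) from the Neumann eigenvalues $E_n$ and eigenfunctions $\psi_n$, as

$$
\mathcal Q^tf=\sum_n j(\sqrt{E_n}\,t)\,\langle\psi_n,f\rangle\,\psi_n,\qquad j(k)=\int\cos(k\xi_1)\,d\xi . \tag{2}
$$

In the plane $j=J_0$. The formula is exact in the rectangle. For the stadium, Ref. [2] compares plots over several bounces but gives no error estimate. Lu, Zeng and Sridhar [3] argued that there is no such correspondence in general.

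The rigorous comparisons known to us concern smooth manifolds without boundary. Lebeau and Michel [4] showed that the average over a ball of radius $t$ equals a Bessel-type function of the Laplacian up to $O(t^2)$, at wavenumbers $O(1/t)$. Faure [5] described spherical means at long times by a damped wave group, for Anosov flows with an isolated first resonance band. Neither result applies to a billiard, where the curvature is concentrated on the walls and glancing rays create shadows and caustics at once.

We bound $\mathcal L_P^t-\mathcal Q^t$ in operator norm on $L^2$, with no restriction on the wavenumber or on the number of bounces. Three known ideas enter the proof. These are unfolding by reflection groups [6], the light-cone identity of Kirchhoff and Sobolev (see [7]), and the smoothing of the Lipschitz metric obtained by doubling across a wall (see [8]).

Section II describes the billiards and states the bound, and Sec. III proves it. Section IV treats long times and shows that the bound is sharp. Section V collects the conclusions, and the appendices contain three technical lemmas.

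## II. The projected evolution operator for billiards with curved walls

Let $\Delta$ be the Neumann Laplacian and $\Lambda=\sqrt{-\Delta}$. Then $\mathcal Q^t=j(t\Lambda)$, which also makes sense in unbounded tables. Unmarked norms are $L^2$ norms or the associated operator norms. We use the following standard properties.

1. The billiard flow is defined almost everywhere and gives a unitary group $U^t$ on phase space. The operator $\mathcal L_P^t$ is its compression to functions of position. It is self-adjoint by time reversal, and has norm at most 1.
2. We have $\mathcal Q^t=\int\cos(t\xi_1\Lambda)\,d\xi$. So $\mathcal Q^t$ has norm at most 1 and, like $\mathcal L_P^t$, propagates over distances at most $t$.
3. The two operators agree on functions supported farther than $t$ from the walls.

A *reflection chamber* $K$ is a closed fundamental region of a discrete group generated by reflections in hyperplanes, which we call mirrors. Examples are the whole space, a half-space, a slab, a box and the equilateral triangle.

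We consider billiards whose walls are piecewise $C^2$, with principal curvatures of modulus at most $\kappa$. We assume that each $y\in\Omega$ has a chart $\Phi$ with these properties:

- $\Phi$ is a $C^{1,1}$ homeomorphism from $K\cap B(y_0,L)$ onto a relatively open subset of $\overline\Omega$. Here $K$ is a reflection chamber, $\Phi(y_0)=y$, and $\partial K$ corresponds to $\partial\Omega$.
- $\|D\Phi\|\le 2$, $\|D\Phi^{-1}\|\le2$ and $\|D^2\Phi\|\le\eta$.
- On each face of $K$, $D\Phi$ takes the normal to a normal of the wall.
- The mirrors of $K$ have at most $m$ directions, and parallel mirrors are at least $w$ apart. If there are no parallel mirrors, $w=\infty$.

**Theorem 1.** *There are $c,C>0$, depending only on $d$ and $m$, such that for $0<t\le cL$*

$$
\big\|\mathcal L_P^t-\mathcal Q^t\big\|\le C\Big(\eta t+\frac{\kappa t^2}{w}\Big). \tag{3}
$$

A trajectory makes of the order of $t/w$ bounces, so the last term assigns a cost $\kappa t$ to each bounce. There are three main examples.

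*Smooth tables.* Every bounded $C^{1,1}$, piecewise $C^2$ table qualifies, including the stadium. Write the wall locally as a graph $x_d=G(x')$ and take

$$
\Phi(x',x_d)=(x',G(x'))+x_d\,(\nu*\omega_{x_d})(x'),\qquad \nu=(-\nabla G,1),
$$

where $\omega_\sigma$ denotes a mollifier of radius $\sigma$. Then $w=\infty$ and $\eta\le C\kappa$, so the short-time error is at most $C\kappa t$.

*Deformed chambers.* Let $\Omega=\Phi(K)$ for a fixed bounded chamber and a single chart. Conformal images of a rectangle are examples. Then $L=\infty$ and $\kappa\le C\eta$, so the error is at most $C\eta t(1+t)$. As $\eta\to0$ it vanishes over $o(\eta^{-1/2})$ bounces.

*Channels.* Here $K$ is a slab of width $w$. An example is worked out in Sec. IV C.

In a bounded table $\mathcal Q^t$ is compact. By the min–max principle, the spectrum of $\mathcal L_P^t$ is then discrete wherever its modulus exceeds the right side of (3). Its ordered eigenvalues there differ from the ordered numbers $j(\sqrt{E_n}\,t)$ by at most that amount.

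## III. Neumann states as approximate eigenstates of $\mathcal L_P^t$

We rescale to $t=1$ and put $\epsilon=C(\eta+\kappa/w)$. Since the true curvature is at most $C\eta$, we may assume $\kappa\le C\eta$. We first fix a large constant $A$ and then a small constant $\epsilon_0$, both depending only on $d$ and $m$. We may assume $0<\epsilon\le\epsilon_0$: for larger $\epsilon$ the bound is trivial, and $\epsilon=0$ follows by a limit.

### A. Unfolding

Pull back the Euclidean metric by a chart, and extend it to $B(y_0,L)$ by reflection in the mirrors. The condition on normals makes the resulting metric $g$ continuous, and hence $C\eta$-Lipschitz. Billiard trajectories unfold to $C^1$ curves with acceleration $O(\eta)$. Neumann waves unfold to weak solutions of the wave equation of $g$.

**Lemma 1** (Appendix A). *There are smooth metrics $g_\sigma$ on $\mathbb R^d$, constant outside a ball, which converge uniformly as $\sigma\to0$ to a metric equal to $g$ on $B(y_0,10)$. After a linear change of coordinates, which alters $\kappa,w,\sigma$ by bounded factors, they satisfy*

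$$
\begin{gathered}
|g_\sigma-I|\le\epsilon_0,\qquad|\partial g_\sigma|\le\epsilon,\qquad\kappa(1+1/w)\le\epsilon,\\
|\mathrm{Rm}|\le\epsilon+\frac\kappa\sigma\sum_{\Sigma}\mathbf 1_{\{\operatorname{dist}(\cdot,\Sigma)\le\sigma\}} .
\end{gathered}\tag{4}
$$

*Here $\mathrm{Rm}$ is the curvature tensor and $\Sigma$ runs over the mirrors.*

In Secs. III B–D we work with one smooth metric obeying (4), and call it $g$. Trajectories are its geodesics, and $\Delta$, $\nabla$, $dx$ and inner products of gradients refer to it. We shall prove

$$
\|\mathcal L_P^1-\mathcal Q^1\|\le C\epsilon,\quad\text{uniformly in }\sigma. \tag{5}
$$

### B. The flat case: a conserved Wronskian

By density we may take $f$ to have bounded spectrum. Let $u$ solve the Euler–Poisson–Darboux equation backwards from time 1:

$$
u_{ss}+\frac{d-1}{s}u_s=\Delta u,\qquad u(1)=0,\quad u_s(1)=f. \tag{6}
$$

The quantity $s^{2d-2}(\|u_s\|^2+\|\nabla u\|^2)$ has derivative $(2d-2)s^{2d-3}\|\nabla u\|^2\ge0$. Hence

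$$
s^{d-1}\big(\|u_s\|+\|\nabla u\|\big)\le2\|f\|\qquad(0<s\le1). \tag{7}
$$

Sample this wave along the classical trajectories by setting

$$
M(s,y)=s^{d-1}\int\big(u_s-\dot\gamma_s\cdot\nabla u\big)\big(s,\gamma_s(y,\xi)\big)\,d\xi . \tag{8}
$$

This is continuous in $s$ with values in $L^2$, and

$$
M(1)=\mathcal L_P^1f,\qquad \lim_{s\to0}M(s)=\mathcal Q^1f. \tag{9}
$$

The first identity is immediate. For the second, consider a spectral component of wavenumber $k$, on which $u=a(s)f$. The function $j(ks)$ solves the same ordinary differential equation as $a$. Their Wronskian is therefore constant:

$$
s^{d-1}\big[j(ks)\,a'(s)-k\,j'(ks)\,a(s)\big]=j(k).
$$

The energy bound gives $|a'|,\ k|a|\le s^{1-d}$. It follows that $s^{d-1}a\to0$ and $s^{d-1}a'\to j(k)$. Dominated convergence and the strong continuity of $U^s$ now give (9).

In flat space $M$ is exactly this Wronskian, which explains why (2) is exact in the rectangle. It remains to show that $M$ is nearly conserved when the walls are curved.

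### C. Transversal and glancing rays

Let $n_i$, $i\le m$, be the unit normals to the mirror directions. Let $\rho_i(x)$ be the distance from $x$ to the nearest mirror with normal $n_i$. We consider pairs with $1/4\le|x-y|\le2$, and put $a_i=n_i\cdot(x-y)$. A pair is *transversal* if $|a_i|\ge A\epsilon$ for all $i$. With $w'=\min(w,1/4)$, define

$$
h(x,y)=\epsilon+\sum_i\Big(\mathbf 1_{\{|a_i|\le3A\epsilon\}}+\frac{\kappa\,\mathbf 1_{\{|a_i|\le w'\}}}{\rho_i(x)+\rho_i(y)}\Big). \tag{10}
$$

We use two distance functions. One is the distance $r(x,y)$ of $g$. The other is the distance $\tilde r(x,y)$ of the softened metric $g*\omega_{A\epsilon}$. Derivatives act on $x$ unless stated otherwise.

**Lemma 2** (Appendix B).

*(a) For all pairs, $\tilde r$ is smooth, and*

$$
|\partial^2\tilde r|\le C,\qquad |r-\tilde r|\le C\epsilon^2,\qquad |\nabla\tilde r|^2=1+O(\epsilon^2).
$$

*(b) A transversal pair is joined by exactly one geodesic of length at most 3. At such pairs $r$ is smooth, and*

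$$
|\partial^2r|\le C,\quad \nabla r=\frac{x-y}{r}+O(\epsilon),\quad|\nabla r-\nabla\tilde r|\le C\epsilon,\quad\Delta r=\frac{d-1}r+O(h).
$$

*In geodesic polar coordinates $dx=|S^{d-1}|\,s^{d-1}(1+O(h))\,ds\,d\xi$, and the factor $1+O(h)$ lies between $1/2$ and $2$.*

Let $\chi_0$ be smooth and even, with values in $[0,1]$, equal to 0 on $[0,2]$ and to 1 on $[3,\infty)$. Put

$$
\chi=\prod_i\chi_0(a_i/A\epsilon),\qquad\phi=\chi r+(1-\chi)\tilde r .
$$

The $i$th factor of $\chi$ varies only in the direction $n_i$, and only where $|a_i|\le3A\epsilon$. There $n_i\cdot\nabla r=O(\epsilon)$. Hence

$$
|\nabla\chi|\le C\epsilon^{-1},\qquad|\partial^2\chi|\le C\epsilon^{-2},\qquad|\nabla\chi\cdot\nabla r|\le C. \tag{11}
$$

Now $\nabla\phi=\chi\nabla r+(1-\chi)\nabla\tilde r+(r-\tilde r)\nabla\chi$. The first two terms together have squared length

$$
\chi+(1-\chi)|\nabla\tilde r|^2-\chi(1-\chi)|\nabla r-\nabla\tilde r|^2=1+O(\epsilon^2).
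$$

The third term is $O(\epsilon)$, and by (11) its product with the first two is $O(\epsilon^2)$. Differentiating once more gives $|\partial^2\phi|\le C$. Since $h\ge1$ wherever $\chi<1$, we obtain

$$
\big|1-|\nabla\phi|^2\big|\le C\epsilon^2h,\qquad\Big|\Delta\phi-\frac{d-1}\phi\Big|\le Ch. \tag{12}
$$

**Lemma 3** (Appendix C).

*(a) Let $F(s,x)$ vanish unless $1/2\le s\le1$. For $\psi=r$ and for $\psi=\phi$,*

$$
\Big\|\int h(x,y)\,|F(\psi(x,y),x)|\,dx\Big\|_{L^2_y}\le C\epsilon\int\|F(s)\|\,ds .
$$

*(b) Let $\mathcal G$ be the set of directions with $\min_i|n_i\cdot\xi|\le C\epsilon$. For $s\le1$ and any function $F$ of position,*

$$
\Big\|\int_{\mathcal G}|F(\gamma_s(y,\xi))|\,d\xi\Big\|_{L^2_y}\le C\epsilon\|F\| .
$$

*Part (b) also holds for the unfolded billiard flow.*

### D. Near conservation of the Wronskian

Let $u$ be any solution of the differential equation in (6) with bounded spectrum, and let $N=\max_{1/2\le s\le1}(\|u_s\|+\|\nabla u\|)$. We claim that

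$$
\|M(1)-M(1/2)\|\le C\epsilon N. \tag{13}
$$

Fix $y$. For a phase $\psi(x)$, let square brackets denote evaluation at $(s,x)=(\psi(x),x)$, and set

$$
Z_\psi=[\nabla u]-[u_s]\nabla\psi=\nabla[u]-2[u_s]\nabla\psi .
$$

When we take the divergence, the terms in $[\nabla u_s]$ cancel. The equation for $u$ then gives

$$
\operatorname{div}Z_\psi=\big(1-|\nabla\psi|^2\big)[u_{ss}]+\Big(\frac{d-1}\psi-\Delta\psi\Big)[u_s]. \tag{14}
$$

Let $\zeta\in C_c^\infty(1/2,1)$ satisfy $0\le\zeta\le1$ and $\int|\zeta'|\le2$. Write $X\approx Y$ if $\|X-Y\|_{L^2_y}\le C\epsilon N$, uniformly in $\zeta$. By Lemma 3(a), an integral over $x$ is $\approx0$ if its integrand is bounded by

$$
Ch\,\big(\zeta+|\zeta'|\big)(\psi)\,\big|[F]\big|\qquad\text{with }\|F(s)\|\le CN. \tag{15}
$$

On the support of $\chi$ we can use polar coordinates. Lemmas 2(b) and 3(a) remove the factor $1+O(h)$, and Lemma 3(b) restores the rays on which $\chi<1$. Thus

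$$
T:=\int\chi\,\zeta'(r)\,Z_r\cdot\nabla r\,dx\approx-|S^{d-1}|\int\zeta'(s)M(s)\,ds . \tag{16}
$$

It suffices to prove $T\approx0$, because (13) then follows on letting $\zeta$ tend to the indicator of $(1/2,1)$. We split $u$ at the wavenumber $\epsilon^{-2}$, which does not increase $N$, and treat the two parts separately.

*Wavenumbers below $\epsilon^{-2}$.* Here the equation gives $\|u_{ss}\|\le C\epsilon^{-2}N$, and we use the phase $\phi$. It equals $r$ outside a region on which $h\ge1$. So (15) and the divergence theorem give

$$
T\approx\int\zeta'(\phi)\,Z_\phi\cdot\nabla\phi\,dx=-\int\zeta(\phi)\operatorname{div}Z_\phi\,dx .
$$

By (12) and (14), $|\operatorname{div}Z_\phi|\le Ch\big(\epsilon^2|[u_{ss}]|+|[u_s]|\big)$. This has the form (15), so $T\approx0$.

*Wavenumbers above $\epsilon^{-2}$.* Here $\|u\|\le\epsilon^2N$, and we use the exact phase $r$. Apply the divergence theorem to $\chi\zeta(r)Z_r$. In the term containing $\nabla\chi$, use the second expression for $Z_r$ and integrate by parts. The result is

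$$
T=-\int\chi\zeta\operatorname{div}Z_r\,dx+\int\Big\{[u]\big(\zeta\Delta\chi+\zeta'\,\nabla\chi\cdot\nabla r\big)+2\zeta[u_s]\,\nabla\chi\cdot\nabla r\Big\}dx .
$$

In the first integral $|\operatorname{div}Z_r|\le Ch|[u_s]|$. The second is supported where $h\ge1$, and by (11) its integrand is at most $C(\zeta+|\zeta'|)\big(\epsilon^{-2}|[u]|+|[u_s]|\big)$. Both have the form (15), and (13) is proved.

Finally, dilate lengths by $1/s$ with $s\le1$. The conditions (4) are preserved, with $(\epsilon,\kappa,w,\sigma)$ replaced by $(s\epsilon,s\kappa,w/s,\sigma/s)$. For the solution of (6), the bounds (13) and (7) therefore give

$$
\|M(s)-M(s/2)\|\le C\epsilon s\,\|f\| .
$$

Summing over $s=1,\frac12,\frac14,\dots$ and using (9) proves (5).

### E. Return to the billiard

We now let $\sigma\to0$ in (5). Uniform convergence of the metrics implies strong resolvent convergence of the Laplacians, so the operators $\mathcal Q^1$ converge strongly. By finite propagation speed, their limit on $B(y_0,1)$ is the unfolded Neumann operator.

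On the classical side, take an initial direction with $|n_i\cdot\xi|\ge2A\epsilon$ for all $i$. The corresponding geodesics of length 1 are uniformly $C^{1,1}$, and they are minimizing by Lemma 2(b). Any limit of them is thus a minimizing $C^1$ curve that crosses the mirrors transversally. In $\Omega$ it is straight between the walls and reflects specularly. For almost every initial condition it is therefore the billiard trajectory.

The remaining directions contribute at most $C\epsilon$ in operator norm, for both flows, by Lemma 3(b). We pass to the limit for continuous densities and extend by density. If $\hat f$ is the unfolding of $f$, this gives

$$
\|(\mathcal L_P^1-\mathcal Q^1)\hat f\|_{L^2(B(y_0,1))}\le C\epsilon\,\|\hat f\|_{L^2(B(y_0,3))}. \tag{17}
$$

To fold this back, let $\mu(x,\ell)$ count the group elements that send $x$ into $B(y_0,\ell)$. We have

$$
\mu(x,1)\ge\mu(y_0,\tfrac12)\ \text{ on }B(y_0,\tfrac12),\qquad \mu(x,3)\le\mu(y_0,6)\ \text{ on }B(y_0,3).
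$$

The orbit points of $y_0$ in $B(y_0,6)$ can be covered by a bounded number of balls of radius $1/2$ centred at orbit points. Hence $\mu(y_0,6)\le C\mu(y_0,1/2)$, and the multiplicities cancel in (17):

$$
\|(\mathcal L_P^1-\mathcal Q^1)f\|_{L^2(\Phi(K\cap B(y_0,1/2)))}\le C\epsilon\,\|f\|_{L^2(\Phi(K\cap B(y_0,3)))}.
$$

Square this and sum over a maximal $1/8$-separated set of points, for the path metric of $\Omega$. The smaller sets cover $\Omega$ and the larger ones have bounded overlap. This proves Theorem 1. ∎

## IV. Evolving classical densities with Neumann states: long times and sharpness

### A. The deformed rectangle at all times

**Theorem 2.** *Let $\Omega=\Phi(K)$ be a deformation of a fixed bounded chamber, with $0<\eta\le1$, and put $T=\eta^{-2/5}$. For every $f\in L^2$ and every $t_0\ge0$,*

$$
\frac1T\int_{t_0}^{t_0+T}\|\mathcal L_P^tf-\mathcal Q^tf\|^2\,dt\le C_K\,\eta^{1/5}\|f\|^2 .
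$$

*Proof.* Both operators fix constants, so we may assume that $f$ has mean zero. Let $\Pi$ be the projection on constants. The first nonzero Neumann eigenvalue is bounded below in terms of $K$, and $|j(k)|\le Ck^{-1/2}$. Hence $\|\mathcal Q^s-\Pi\|\le C\min(1,s^{-1/2})$. By Theorem 1,

$$
B:=\int_{-T}^{T}\|\mathcal L_P^s-\Pi\|\,ds\le C(T^{1/2}+\eta T^3)\le CT\eta^{1/5}.
$$

Put $F(t)=\mathcal L_P^tf$, and take all time integrals over the window. Unitarity of the flow and Schur's test give

$$
\Big\|\int U^{-t}F(t)\,dt\Big\|^2=\iint\big\langle F(t),(\mathcal L_P^{t-t'}-\Pi)F(t')\big\rangle\,dt\,dt'\le B\int\|F\|^2dt .
$$

Also $\int\|F\|^2dt=\langle f,\int U^{-t}F\,dt\rangle$. Together these give $\int\|F\|^2dt\le B\|f\|^2$. Finally $\int\|\mathcal Q^tf\|^2dt\le C(1+\log T)\|f\|^2$, and the claim follows. ∎

No ergodicity is assumed, and the window may lie arbitrarily far in the future.

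### B. The stadium and other curved tables

The next result shows that no other choice of eigenvalues could improve the short-time rate.

**Theorem 3.** *Let a billiard of Sec. II have a wall that is $C^2$ near a point $z$ away from the edges. Let $H(z)$ be the sum of the principal curvatures there. If $T_t$ is any family of bounded operators commuting with $\Delta$, then*

$$
\liminf_{t\to0}\ t^{-1}\|\mathcal L_P^t-T_t\|\ge c_d\,|H(z)|,\qquad c_d>0 .
$$

For a smooth planar table, the error of (2) is therefore comparable to $t$ times the maximal curvature, with absolute constants.

We use Duhamel's formula in the form

$$
\mathcal Q^1f-f=\int d\xi\int_0^{|\xi_1|}(|\xi_1|-s)\cos(s\Lambda)\,\Delta f\,ds .
$$

Suppose that, within distance 1 of some set, $f$ obeys the Neumann condition and $\Delta f=2+E$. Then on that set

$$
\mathcal Q^1f=f+1/d+O(\|E\|)\quad\text{in }L^2. \tag{18}
$$

*Proof of Theorem 3.* Dilate by $1/t$ about $z$. Write $B_\ell=\Omega\cap B(z,\ell)$ and $D=\mathcal L_P^1-\mathcal Q^1$, so that $\|D\|=O(t)$ by Theorem 1. On bounded sets the distance $\rho$ to the wall satisfies $\nabla^2\rho=-S+o(t)$. Here $S$ is the rescaled shape operator at $z$, and $H:=\operatorname{tr}S=tH(z)$.

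Take $f=\rho^2+H\rho^3/3$. It obeys the Neumann condition and $\Delta f=2+o(t)$. By (18), $\mathcal Q^1f=f+1/d+o(t)$ in $L^2(B_1)$.

Now follow a trajectory from $y\in B_1$, and put $\rho_0=\rho(y)$, $p=\xi\cdot\nabla\rho(y)$ and $b=S(\xi,\xi)$. A reflection reverses $\dot\rho$ and leaves the tangential velocity unchanged. So for any number of reflections,

$$
\ddot\rho=-b+o(t),\qquad\rho=|\rho_0+ps|+O(t),\qquad\dot\rho^2=p^2-2b(\rho-\rho_0)+o(t),
$$

where the first relation holds between reflections. The function $f(\gamma_s)$ is $C^1$, with second derivative

$$
2p^2+4b\rho_0+(2Hp^2-6b)\,|\rho_0+ps|+o(t).
$$

At fixed $p$, the average of $b$ is $H(1-p^2)/(d-1)+o(t)$. Integrating twice and averaging over directions gives

$$
\mathcal L_P^1f=f+1/d+H\,W(\rho_0)+o(t),
$$

where $W$ is continuous and depends only on $d$. Using $\langle|p|^3\rangle=2\langle|p|\rangle/(d+1)$, we find

$$
W(0)=\frac16\Big\langle2|p|^3-\frac{6|p|(1-p^2)}{d-1}\Big\rangle=-\frac{\langle|p|\rangle}{3(d+1)}\ne0 .
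$$

Choose an even $\theta\in C_c^\infty(-3,3)$ with $\theta(\rho)=\rho^2$ for $|\rho|\le2$. Since $f-\theta(\rho)=O(t)$ on $B_2$, we conclude that

$$
\|D\theta(\rho)\|_{L^2(B_1)}\ge c|H|-o(t). \tag{19}
$$

Next let $f_1=\mathbf 1_{B_8}\theta(\rho-5)$. By property 3, $Df_1=0$. The function $\frac12\sum_{\pm,\pm}\theta(\rho\pm5\pm s)$ obeys the Neumann condition and solves the wave equation up to $O(t)$. It starts at rest from $\theta(\rho-5)$, and on $B_2$ it equals $\theta(\rho)$ at $s=5$. The energy estimate and finite propagation speed give

$$
\cos(5\Lambda)f_1=\theta(\rho)+O(t)\quad\text{in }L^2(B_2).
$$

Both $\mathcal Q^1$ and $T_t$ commute with $\cos(5\Lambda)$, so

$$
\|D\cos(5\Lambda)f_1\|=\big\|[\mathcal L_P^1-T_t,\cos(5\Lambda)]f_1\big\|\le2\|\mathcal L_P^1-T_t\|\,\|f_1\| .
$$

Since $\|f_1\|\le C_d$, comparison with (19) proves the theorem. ∎

### C. A rippled channel

We show that the factor $t/w$ in (3) is needed. Take $t=1$, and map the strip $|x_2|\le w/2$ conformally with

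$$
\Phi'(z)=\exp\big(\delta(\cos bz-1)\big),
$$

where $b$, $\delta$ and $w$ are small. For fixed $b$, this channel has $\eta\asymp\delta$ and $\kappa\asymp\delta w$. Theorem 1 bounds the error by $C\delta$.

The metric on the strip is $e^{2V}|dx|^2$ with $V=\delta(\cos bx_1\cosh bx_2-1)$. Put $\alpha=\delta b^2$, and write $\mathcal E$ for any term that is $O(\alpha(b^2+w^2+\alpha))$. For $|x_1|\le3$,

$$
V=-\alpha x_1^2/2+\mathcal E,\qquad\partial_1V=-\alpha x_1+\mathcal E .
$$

The function $f=x_1^2-\alpha x_1^4/6$ obeys the Neumann condition, and $\Delta f=2+\mathcal E$. By (18), $\mathcal Q^1f=f+\frac12+\mathcal E$ in mean square on $|x_1|\le1$.

The longitudinal motion obeys $\dot x_1=e^{-2V}p_1$ and $\dot p_1=\partial_1V$, and reflections do not change $p_1$. Solving to first order in $\alpha$ gives

$$
\mathcal L_P^1f=f+\tfrac12+\alpha\,q(x_1)+\mathcal E
$$

for a fixed polynomial $q$. A trajectory that starts from $x_1=0$ with direction cosine $c$ ends at $x_1=c+\alpha(c^3/3-c/6)+\mathcal E$. Hence

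$$
q(0)=\tfrac12\langle c^4\rangle-\tfrac13\langle c^2\rangle=\tfrac3{16}-\tfrac16=\tfrac1{48}\neq0 .
$$

Fix $b$ small. For all sufficiently small $\delta$ and $w$ we obtain

$$
\|\mathcal L_P^1-\mathcal Q^1\|\asymp\delta\asymp\kappa/w .
$$

So (3) is attained however large the number of bounces $1/w$ may be.

## V. Discussion and conclusions

The proof shows why glancing rays do not spoil the correspondence. They occupy an angle of order $\epsilon$. Below the wavenumber $\epsilon^{-2}$, a wave cannot resolve their structure and a softened wall can replace the true one. Above it, they can be cut out at a cost of order $\epsilon$.

The results have limits. Corners whose angles are not reflection angles are not treated, and the exponent $1/5$ in Theorem 2 is not claimed to be optimal. In the stadium of Ref. [2], Eq. (3) is informative only for $t$ small compared with the radius of the caps, so it does not certify the five bounces plotted there.

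Long-time agreement also cannot hold in every table. In the unit disc, the mean-zero function $f=|x|^2-\frac12$ is not orthogonal to the squared angular momentum, which is conserved. So $\langle f,\mathcal L_P^tf\rangle$ has a positive time average, whereas $\mathcal Q^tf\to0$.

Our conclusions are these.

- Neumann states evolve every square integrable projected density with an error at most $C(\eta t+\kappa t^2/w)$ times its norm. This includes discontinuous densities such as the hat function of Ref. [2].
- The bound holds through arbitrarily many bounces at curved walls, and rippled channels attain it.
- In a smooth planar table the short-time error is of exact order $\kappa t$. No operator that is diagonal in a Neumann basis does better in order.
- In a slightly deformed rectangle the formula is accurate at all times in a running mean square.

## Appendix A: Curvature of the unfolded metric

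Put $\Gamma_{jl,i}=\frac12(\partial_jg_{il}+\partial_lg_{ij}-\partial_ig_{jl})$ and

$$
R^0_{ijkl}(g)=\partial_k\Gamma_{jl,i}-\partial_l\Gamma_{jk,i}.
$$

This expression is linear in $g$, with constant coefficients. For smooth metrics, $\mathrm{Rm}=R^0+O(|\partial g|^2)$.

Inside a chamber, $\Gamma_{jl,i}=\partial_j\partial_l\Phi\cdot\partial_i\Phi$. The third derivatives of $\Phi$ cancel in $R^0$, as one checks by first mollifying $\Phi$. Thus $|R^0|\le C\eta^2$ there.

Consider a mirror $x_d=0$, and let $\alpha,\beta$ be tangential indices. Since $\partial g$ is bounded, terms with a tangential derivative put no mass on the mirror. Up to symmetries, the only remaining term is $\partial_d\Gamma_{\alpha\beta,d}$.

As $x_d\to0$, the first derivatives of $\Phi$ converge uniformly, so $\partial_\alpha\partial_\beta\Phi$ converges weakly to its value on the face. The one-sided weak limits of $\Gamma_{\alpha\beta,d}$ are therefore $\pm\partial_\alpha\partial_\beta\Phi\cdot\partial_d\Phi$. Because $\partial_d\Phi$ is normal to the wall, these limits are multiples of the second fundamental form and are at most $C\kappa$.

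The intersections of mirrors have codimension two. They carry no mass, since $R^0$ is the divergence of a bounded field. As measures, then,

$$
|R^0(g)|\le C\eta^2dx+C\kappa\sum_\Sigma dS_\Sigma .
$$

Set $g_\sigma=g(y_0)+\beta\,(g*\omega_\sigma-g(y_0))$, where $\beta$ is a cutoff equal to 1 on $B(y_0,10)$ and supported in $B(y_0,20)$. Convolution commutes with $R^0$, and the cutoff adds only $O(\eta)$. A linear change of coordinates makes $g(y_0)=I$, and (4) follows. ∎

## Appendix B: Rays in the unfolded metric

Parametrize a geodesic of length at most 3 from $y$ to $x$ by $[0,1]$. Since $|\partial g|\le\epsilon$,

$$
|\dot\gamma-(x-y)|\le C_0\epsilon, \tag{B1}
$$

with $C_0$ independent of $A$. Parallel transport along it differs from the identity by $O(\epsilon)$.

Put $I=\int_0^1|\mathrm{Rm}|(\gamma)\,d\tau$. If $I$ is small, Gronwall's inequality shows that the Jacobi matrix with $Y(0)=0$ and $Y'(0)=1$ satisfies

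$$
Y(\tau)=\tau(1+O(I)),\qquad Y'(\tau)=1+O(I). \tag{B2}
$$

The differential of the exponential map is then $1+O(I+\epsilon)$.

Fix a sign for each $i$. Consider the convex set of initial velocities $\xi$ of length at most 3 with $\pm n_i\cdot\xi\ge A\epsilon/2$. By (B1), for large $A$ the corresponding geodesics have $|a_i|\ge A\epsilon/4$, and $n_i\cdot\gamma$ is monotone with speed at least $|a_i|/2$.

Such a geodesic meets at most $1+(|a_i|+2\sigma)/w$ of the slabs in (4) with normal $n_i$. It spends a time at most $C\sigma/(|a_i|+\sigma)$ in each. If it meets any of them, their total contribution to $I$ is at most

$$
C\kappa\Big(\frac1w+\frac1{|a_i|+\sigma}\Big),
$$

and also $\rho_i(x)+\rho_i(y)\le|a_i|+2\sigma$. If $|a_i|>w'$, this contribution is $O(\epsilon)$. Hence

$$
I\le C(\epsilon+1/A),\qquad I\le Ch,
$$

with $C$ independent of $A$.

For large $A$, the differential of the exponential map is thus within $1/2$ of the identity on each convex set, and the map is injective there. By (B1), all geodesics of length at most 3 that join a given transversal pair start in the same convex set. So there is only one. It is minimizing and has no conjugate points, which makes $r$ smooth. The estimates for $\partial^2r$, $\Delta r$ and the volume element follow from (B2).

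The metric $\tilde g=g*\omega_{A\epsilon}$ satisfies

$$
|\partial\tilde g|\le\epsilon,\qquad|\partial^2\tilde g|\le C/A,\qquad|\tilde g-g|\le A\epsilon^2 .
$$

All its geodesics of length at most 3 have $I\le C(\epsilon+1/A)$. The same argument therefore applies on the whole ball of initial velocities and gives part (a). The gradient estimates in (b) follow from (B1) for the two metrics. ∎

## Appendix C: The two integral estimates

*(a)* By (B1) and Lemma 2, the function $\psi-|x-y|$ and its first derivatives in either variable are $O(\epsilon_0)$. So $\psi$ increases at a rate bounded below along rays from $y$. If $|a_i|\le1/4$ and $\psi\in[1/2,1]$, the same holds within each hyperplane $n_i\cdot x=\text{const}$, along rays from the projection of $y$.

For $b\ge0$ supported in $[1/2,1]$, integration along these rays gives

$$
\int b(\psi)\,dx\le C\int b,\qquad
\int_{|a_i|\le1/4}G(n_i\cdot x)\,b(\psi)\,dx\le C\int G\int b \tag{C1}
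$$

for any $G\ge0$ of one variable. The same bounds hold with $x$ and $y$ exchanged.

We treat each term $k(x,y)$ of (10) separately, using a positive weight $\varpi$. Take $\varpi=1$ for the constant and indicator terms, and $\varpi=\rho_i^{-1/2}$ for the last term. On an interval of length $2w'$, the function $\rho_i$ has slope $\pm1$ and takes each value a bounded number of times. Moreover,

$$
\int_0^\infty\frac{\rho^{-1/2}\,d\rho}{\rho+\rho'}=\pi\rho'^{-1/2}.
$$

In every case, (C1) and $\kappa\le\epsilon$ therefore give

$$
\int k\,\varpi(x)\,b(\psi)\,dx\le C\epsilon\,\varpi(y)\int b,
$$

and likewise with $x$ and $y$ exchanged. Choose $b(s)=\|F(s)\|$. By the Cauchy–Schwarz inequality,

$$
\begin{aligned}
\iint k\,|F(\psi,x)|\,|f(y)|
&\le\Big(\iint k\,\frac{\varpi(x)}{\varpi(y)}\,b(\psi)\,|f(y)|^2\Big)^{1/2}
\Big(\iint k\,\frac{\varpi(y)}{\varpi(x)}\,\frac{|F(\psi,x)|^2}{b(\psi)}\Big)^{1/2}\\
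&\le C\epsilon\,\|f\|\int b .
\end{aligned}
$$

Duality in $f$ proves (a).

*(b)* The set $\mathcal G$ has measure $O(\epsilon)$. The acceleration is $O(\epsilon)$, so a trajectory that starts in $\mathcal G$ ends in a set of the same kind. The Cauchy–Schwarz inequality and Liouville's theorem give

$$
\int\Big(\int_{\mathcal G}|F(\gamma_s)|\,d\xi\Big)^2dy\le C\epsilon\iint_{\mathcal G}|F(\gamma_s)|^2\,d\xi\,dy\le C\epsilon^2\|F\|^2 .
$$

Only the bound on the acceleration and the invariance of the measure were used, so this also applies to the unfolded billiard flow. ∎
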